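# Slow Lyapunov exponents under arbitrary fast feedback: A sharp noise threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a hyperbolic slow map weakly coupled, in both directions, to a fast system of which only a bound on the amplification rate is known. We determine when the Finite Size Lyapunov Exponent (FSLE) of the slow variables has a plateau at the exponent of the isolated slow map. Without noise, arbitrarily weak coupling can move the plateau anywhere between the smallest and the largest expansion rate of that map. A noise much weaker than the coupling restores the correct value for all fast systems at once, and we find the exact power of the coupling at which this happens. Above this threshold we prove that the slow exponent can be measured from a scalar time series, with an embedding dimension and a record length that do not depend on the fast system.

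## 1. Introduction

In a system with several time scales the largest Lyapunov exponent is set by the fastest motions, and says little about the predictability of the slow ones. Boffetta, Crisanti, Paparella, Provenzale and Vulpiani [1] approached this problem with the FSLE $\lambda(\delta)$, the growth rate of errors of size $\delta$ introduced in [2]. For a slow system coupled with strength $\epsilon$ to a fast one, they found numerically that $\lambda(\delta)$ has a plateau, for $\epsilon\ll\delta\ll1$, at the exponent $\lambda_s$ of the isolated slow system. The plateau was insensitive to the parameterization of the fast variables, and could be extracted from a scalar signal of moderate length. They suggested that weak coupling and separation of scales are all that is needed.

This picture has since been extended to model error [3], metastable systems [4] and the two-scale Lorenz 96 model [5]; see also [6,7]. These studies are numerical or heuristic. The rigorous results closest to the problem assume more about the perturbation. Stochastic stability [8,9] concerns Markovian noise, and theorems on chaotic forcing and averaging, such as [10,11], require an expanding fast map. Shadowing alone is not enough, since a shadowing orbit may have the wrong statistics [12]. We know of no theorem on the slow plateau that allows a general fast system with feedback.

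Here we study

$$x_{n+1}=f(x_n)+\epsilon g_n(x_n,y_n)+\sigma\xi_n,\qquad y_{n+1}=H_n(x_n,y_n). \tag{1}$$

The slow variable $x$ lies on the torus $\mathbb T^d$. The $\xi_n$ are independent, with a common smooth density supported in the unit ball. The fast variable $y$ lies in any metric space. We call the fast system *admissible* if $|g_n|\le1$ and

$$\begin{aligned}|g_n(x,y)-g_n(x',y')|&\le|x-x'|+\operatorname{dist}(y,y'),\\ \operatorname{dist}(H_n(x,y),H_n(x',y'))&\le\eta|x-x'|+e^{\lambda_f}\operatorname{dist}(y,y').\end{aligned}\tag{2}$$

Thus $\eta$ bounds the feedback and $\lambda_f$ bounds the fast amplification rate. The fast system may have any dimension, and need not be hyperbolic or mixing. Fast dynamics with randomness independent of $(\xi_n)$ is included by conditioning.

Write $\sigma=\epsilon^a$ and $\eta=\epsilon^b$, with $a\ge1$ and $0\le b\le1$. Let $\lambda_-$ and $\lambda_+$ be the smallest and largest asymptotic expansion rates of $f$, and assume that the time scales are separated:

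$$\lambda_f\ge2\lambda_+ .$$

We prove that the validity of the picture of [1] is decided by the exponent

$$a_c=\frac{\lambda_f+b\lambda_-}{\lambda_f-\lambda_-}>1. \tag{3}$$

For $a<a_c$ the plateau is at $\lambda_s$ for every admissible fast system, up to a power of $\epsilon$. For $a>a_c$, and in particular without noise, this is false unless $\lambda_-=\lambda_+$. For example, if $\eta=\epsilon$ and $\lambda_f=5\lambda_-$, the critical noise is $\epsilon^{3/2}$.

Section 2 reduces the FSLE to a time average. Section 3 establishes both sides of the threshold, Section 4 treats measured signals, and Section 5 discusses the scope of the results.

## 2. The FSLE as a time average

We take $f$ to be a $C^\infty$ expanding map of the circle, or a $C^\infty$ Anosov diffeomorphism of $\mathbb T^d$ with one unstable direction. Vectors split as $v=v^u+v^s$, with $v^s=0$ on the circle.

We use the following standard facts [13,14]. In a suitable smooth norm $\|\cdot\|$, the derivative $Df(x)$ multiplies unstable vectors by $e^{\chi(x)}\ge e^{\chi_0}>1$, and stable vectors by at most $e^{-\chi_0}$. The splitting and $\chi$ are Hölder continuous, with some exponent $\alpha\le1$. If $\mu$ is the natural (SRB) measure, then $\lambda_s=\mu(\chi)$.

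The numbers $\lambda_\pm$ are the extreme averages of $\chi$ over invariant measures. Unstable vectors grow at least as $ce^{\lambda n}$ for any $\lambda<\lambda_-$, and all vectors at most as $Ce^{\nu n}$ for any $\nu>\lambda_+$. The exponents of periodic orbits are dense in $[\lambda_-,\lambda_+]$.

Throughout, $\epsilon$ is small. The constants $c,C$ never depend on $\epsilon$, $\delta$, $N$, the initial state or the particular fast system.

The *errors* of a sequence $(p_k)$ are the numbers $|p_{k+1}-f(p_k)|$. The reference trajectory $(x_n)$ has errors at most $2\epsilon$. The perturbed trajectory $(x'_n)$ may be any sequence with errors at most $2\epsilon$. This covers the exact fast dynamics, a random substitute for it, and its omission.

Fix $r>1$. A *stage* begins with a perturbation $v=x'-x$ of size $\delta$, and ends when its size first reaches or exceeds $r\delta$. The perturbation is then rescaled to size $\delta$ and the next stage begins. Suppose that $K$ stages are completed by time $N$, the last at time $n_K$, with final sizes $\delta_1,\dots,\delta_K$. We set

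$$\lambda_N(\delta)=\frac1{n_K}\sum_{i=1}^K\ln\frac{\delta_i}{\delta}. \tag{4}$$

This is Eq. (5) of [1], with the realizations taken consecutively along the reference trajectory. The first perturbation is *aligned*, meaning $\|v^s\|\le\|v^u\|$.

For use in Section 4 we allow two inaccuracies. Sizes may be measured in any fixed smooth Riemannian norm $|v|_x$, with an error $O(\delta^2+\epsilon)$. Each rescaled vector may also be in error by $O(\delta^2+\epsilon)$. Put

$$\tau=\delta+\epsilon/\delta+\epsilon^\alpha .$$

**Lemma 1.** *If $\tau$ is small enough, the stages have bounded length, and for $N\ge C$*

$$\Big|\lambda_N(\delta)-\frac1N\sum_{n<N}\chi(x_n)\Big|\le C(\tau+1/N).$$

*Proof.* Let $v_n$ be aligned and of size comparable to $\delta$. Then $v_{n+1}=Df(x_n)v_n+O(\delta^2+\epsilon)$ and $x_{n+1}=f(x_n)+O(\epsilon)$. Hölder continuity of the splitting gives

$$\|v^u_{n+1}\|=e^{\chi(x_n)}(1+O(\tau))\|v_n^u\|,\qquad \|v^s_{n+1}\|\le(e^{-\chi_0}+O(\tau))\|v_n^u\|.$$

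The ratio of the stable to the unstable component is thus at most $e^{-2\chi_0}+O(\tau)$ after a step. A rescaling changes it by $O(\tau)$, so alignment persists. The unstable component grows geometrically, so each stage has bounded length and all sizes are comparable to $\delta$.

The quantity $\ln(|v|_x/\|v^u\|)$ is bounded on aligned vectors, and changes by $O(\tau)$ at a rescaling. Its contributions to successive stages therefore telescope:

$$\sum_i\ln(\delta_i/\delta)=\sum_{n<n_K}\chi(x_n)+O(1+\tau n_K).$$

Finally, $N-n_K\le C$. ∎

A plateau therefore always exists. Its height depends on how the coupled trajectory samples $\chi$.

## 3. FSLE and unresolved fast variables

A heuristic argument explains (3). A kick of size $\sigma$ reaches the fast variables with size $\sigma\eta$, and needs $j=|\ln\sigma\eta|/\lambda_f$ steps to become of order one there. By then the slow displacement is at least about $\sigma e^{\lambda_-j}$. The coupling can undo it only if this is less than $\epsilon$, that is, if $a>a_c$. We now prove both halves of this statement.

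### 3.1 Noise above the threshold

**Theorem 1.** *Let $1\le a<a_c$. There is $\gamma\in(0,\alpha]$ such that the following holds for every admissible fast system, every initial state, $N\ge C$ and $t\ge1$.*

*(i) If $\varphi$ has $C^\alpha$ norm at most one, then with probability at least $1-2e^{-t}$*

$$\Big|\frac1N\sum_{n<N}\varphi(x_n)-\mu(\varphi)\Big|\le C\Big(\epsilon^\gamma+|\ln\epsilon|\sqrt{t/N}\Big).$$

*(ii) With probability at least $1-2e^{-t}$, simultaneously for all $\delta$ with $\tau$ small enough and all perturbed trajectories,*

$$|\lambda_N(\delta)-\lambda_s|\le C\Big(\delta+\frac\epsilon\delta+\epsilon^\gamma+|\ln\epsilon|\sqrt{t/N}\Big).$$

The difficulty is that the coupling force depends on the past and can be much larger than the noise. We remove it by constructing a companion process, close to $x_n$, that obeys the uncoupled noisy equation with an error much smaller than $\sigma$. A different link between shadowing and stochastic stability was studied in [15].

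We begin with a weighted form of the shadowing lemma.

**Lemma 2.** *Fix $0<\lambda<\lambda_-$. There are $\rho_0>0$ and $C_0\ge1$ with the following properties.*

*(a) If $(p_k)_{k\ge0}$ has errors $e_k\le\rho_0$, there is a point $z$, depending measurably on the sequence, such that*

$$\sup_k|f^kz-p_k|\le C_0\sup_ke_k,\qquad |z-p_0|\le C_0\sum_{k\ge0}e^{-\lambda k}e_k .$$

*(b) If $(p_k)_{k\ge0}$ and $(p'_k)_{k\ge0}$ have errors at most $e\le\rho_0$ and stay within $\rho_0$ of each other, then $\sup_k|p_k-p'_k|\le C_0(e+|p_0-p'_0|)$.*

*Proof.* The first bound in (a) is the Lipschitz shadowing lemma [16]. In the Anosov case we apply it after extending the sequence by $p_{-k}=f^{-k}p_0$. The shadowing orbit is unique, and hence depends continuously on the sequence.

Put $v_k=p_k-f^kz$. Then $v_{k+1}=Df(f^kz)v_k+r_k$, with $|r_k|\le e_k+C|v_k|^2$. Since $v_k$ is bounded, we can solve backward for its unstable part and forward for its stable part. For fixed $\lambda'\in(\lambda,\lambda_-)$ and some $\theta<1$, this gives

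$$|v_k|\le C\sum_{j\ge k}e^{-\lambda'(j-k)}|r_j|+C\sum_{j<k}\theta^{k-j}|r_j|. \tag{5}$$

Multiply by the weights $\omega_k=e^{-\lambda k}$ for $k\ge0$ and $\omega_k=\theta^{|k|/2}$ for $k<0$, and sum over $k$. We obtain

$$\sum\omega_k|v_k|\le C\sum\omega_ke_k+C\rho_0\sum\omega_k|v_k|.$$

For small $\rho_0$ the last term is absorbed on the left, which proves (a).

For (b), let $z$ shadow $(p_k)$ and put $v_k=p'_k-f^kz$. Then (5) holds with $j\ge0$ and an additional term $C\theta^k|v_0|$. Hence $\sup|v_k|\le C(e+|v_0|)+C\rho_0\sup|v_k|$, and we absorb the last term again. ∎

Next we bound the response to a single kick.

**Lemma 3.** *Fix $\lambda_+<\nu_+<\lambda_f<\nu_f$. Start two noise-free trajectories of (1), at the same time, from $(x,y)$ and $(x',y)$ with $|x-x'|\le\sigma$. After $j$ steps the sum of their slow and fast distances is at most $C\sigma(e^{\nu_+j}+\eta e^{\nu_fj})$.*

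*Proof.* Choose $\nu\in(\lambda_+,\nu_+)$, and $k_0$ with $\|Df^{k_0}\|\le e^{\nu k_0}$ in the flat norm. In the smooth metric $\sum_{k<k_0}e^{-2\nu k}|Df^kv|^2$, the map $f$ is $e^\nu$-Lipschitz and translations of length at most $\epsilon$ are $(1+C\epsilon)$-Lipschitz.

Let $u_j$ be the slow distance in this metric and $d_j$ the fast distance. By (2), for small $\epsilon$,

$$u_{j+1}\le e^{\nu_+}u_j+C\epsilon d_j,\qquad d_{j+1}\le C_1\eta u_j+e^{\lambda_f}d_j .$$

With $B=C_1/(e^{\lambda_f}-e^{\nu_+})$, the quantity $d_j+B\eta u_j$ grows by at most a factor $e^{\lambda_f}+CB\epsilon\eta\le e^{\nu_f}$ per step. Thus $d_j\le C\sigma\eta e^{\nu_fj}$. The first inequality then gives $u_j\le C\sigma(e^{\nu_+j}+\epsilon\eta e^{\nu_fj})$. ∎

The main step is the following.

**Lemma 4.** *If $a<a_c$, there are $\kappa>0$ and points $w_n$, depending only on $\xi_0,\dots,\xi_{n-1}$, such that for all $n$ and all realizations of the noise*

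$$|w_n-x_n|\le C\epsilon,\qquad |w_{n+1}-f(w_n)-\sigma\xi_n|\le\sigma\epsilon^\kappa. \tag{6}$$

*Proof.* Let $x^{(n)}_k$, $k\ge0$, be the slow trajectory obtained by setting $\xi_n,\xi_{n+1},\dots$ to zero. It agrees with $x_k$ for $k\le n$. Once $w_0,\dots,w_n$ are defined, let $w^{(n)}$ be the sequence $w_0,\dots,w_n,f(w_n),f^2(w_n),\dots$.

We construct $w_n$ by induction, maintaining the second bound in (6) and

$$\sup_k|w_k^{(n)}-x_k^{(n)}|\le A\epsilon,\qquad A=C_0(2+C_0). \tag{7}$$

Let $w_0$ be the point given by Lemma 2(a) for $x^{(0)}$. Then (7) holds for $n=0$, and $|w_0-x_0|\le C_0\epsilon$.

Assume (7) for $n$. For $k\ge n+1$ define

$$\Delta_k=w_k^{(n)}-x_k^{(n)},\qquad p_k=x_k^{(n+1)}+\Delta_k .$$

The two trajectories first differ at time $n+1$, by $\sigma\xi_n$ in the slow variable only. In particular $p_{n+1}=f(w_n)+\sigma\xi_n$.

Write $x=x_k^{(n)}$ and $x'=x_k^{(n+1)}$, and let $g,g'$ be the corresponding values of $g_k$. Substitution in (1) gives

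$$p_{k+1}-f(p_k)=[f(x+\Delta_k)-f(x)]-[f(x'+\Delta_k)-f(x')]+\epsilon(g'-g).$$

The function $x\mapsto f(x+\Delta_k)-f(x)$ has size and Lipschitz constant at most $C|\Delta_k|\le C\epsilon$. By (2) and Lemma 3, the error of $(p_k)$ at $k=n+1+j$ is therefore at most

$$C\epsilon\min\{1,\ \sigma e^{\nu_+j}+\sigma\eta e^{\nu_fj}\}.$$

Let $w_{n+1}$ be the point given by Lemma 2(a) for $(p_k)_{k\ge n+1}$. It depends only on $\xi_0,\dots,\xi_n$. For $0<\lambda<\nu$ and $0<q\le1$, splitting the sum where $qe^{\nu j}=1$ shows that

$$\sum_{j\ge0}e^{-\lambda j}\min\{1,qe^{\nu j}\}\le Cq^{\lambda/\nu}.$$

Consequently

$$\frac{|w_{n+1}-p_{n+1}|}{\sigma}\le\frac{C\epsilon}{\sigma}\Big(\sigma^{\lambda/\nu_+}+(\sigma\eta)^{\lambda/\nu_f}\Big).$$

As $\lambda\to\lambda_-$, $\nu_+\to\lambda_+$ and $\nu_f\to\lambda_f$, the two powers of $\epsilon$ on the right tend to

$$\kappa_1=1-a\Big(1-\frac{\lambda_-}{\lambda_+}\Big),\qquad \kappa_2=\Big(1-\frac{\lambda_-}{\lambda_f}\Big)(a_c-a).$$

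The second is positive by hypothesis. So is the first, because $a<a_c\le(2\lambda_++\lambda_-)/(2\lambda_+-\lambda_-)$ and

$$(2\lambda_++\lambda_-)(\lambda_+-\lambda_-)\le\lambda_+(2\lambda_+-\lambda_-).$$

Fix $0<\kappa<\min(\kappa_1,\kappa_2)$, and fix $\lambda,\nu_+,\nu_f$ close enough to their limits. The second bound in (6) then holds for small $\epsilon$, uniformly in $n$.

It remains to recover (7) with the same $A$. Both $w^{(n+1)}$ and $x^{(n+1)}$ have errors at most $2\epsilon$. By (7) and Lemma 2(a), they stay within $C\epsilon\le\rho_0$ of each other. Lemma 2(b) improves this to $C_0(2\epsilon+C_0\epsilon)=A\epsilon$. ∎

We now need one published result on the uncoupled noisy map. Let $Q\varphi(x)=\mathbb E\,\varphi(f(x)+\sigma\xi_0)$. There are $\gamma_0\in(0,1]$ and $\theta<1$ such that, for small $\sigma$, the stationary measure $\mu_\sigma$ of $Q$ satisfies

$$|\mu_\sigma(\varphi)-\mu(\varphi)|\le C\sigma^{\gamma_0}\|\varphi\|_{C^2},\qquad \|Q^j\varphi-\mu_\sigma(\varphi)\|_\infty\le C\sigma^{-d-1}\theta^j\|\varphi\|_{C^2}. \tag{8}$$

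This is the spectral stability theorem of [8] on functions of bounded variation in the circle case, and that of [9, Sec. 2] on the space $\mathcal B^{1,1}$ in the Anosov case. The factor $\sigma^{-d-1}$ bounds the $C^1$ norm of the density after one step.

*Proof of Theorem 1.* We use the Poisson equation, as is customary for Markov chains and their perturbations [17,18].

Mollify $\varphi$ at the scale $\rho=\sigma^{\gamma_0/3}$. The resulting function $\psi$ satisfies

$$\|\psi\|_\infty\le1,\qquad \|\psi-\varphi\|_\infty\le C\rho^\alpha,\qquad \|\psi\|_{C^2}\le C\rho^{-2}\le C/\sigma .$$

By (8), $|\mu_\sigma(\psi)-\mu(\psi)|\le C\rho$. Define

$$V=\sum_{j\ge0}\big(Q^j\psi-\mu_\sigma(\psi)\big).$$

Each term is bounded by $\min\{2,C\sigma^{-d-2}\theta^j\}$, so $\|V\|_\infty\le C|\ln\epsilon|$. Moreover $V=\psi-\mu_\sigma(\psi)+QV$. The noise has a smooth density, so $QV$ has Lipschitz constant at most $C\|V\|_\infty/\sigma$. Hence $V$ has Lipschitz constant at most $C|\ln\epsilon|/\sigma$.

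With $\tilde w_{n+1}=f(w_n)+\sigma\xi_n$, we have

$$\psi(w_n)-\mu_\sigma(\psi)=[V(w_n)-V(w_{n+1})]+[V(w_{n+1})-V(\tilde w_{n+1})]+[V(\tilde w_{n+1})-QV(w_n)].$$

The first bracket telescopes. The second is at most $C\epsilon^\kappa|\ln\epsilon|$, by (6). The third is a martingale difference bounded by $C|\ln\epsilon|$, because $w_n$ depends only on the earlier kicks. By Azuma's inequality its average over $N$ steps is at most $C|\ln\epsilon|\sqrt{t/N}$, with probability at least $1-2e^{-t}$.

Finally, $|\varphi(x_n)-\varphi(w_n)|\le C\epsilon^\alpha$. This proves (i) for any $\gamma<\min(\kappa,\alpha\gamma_0/3)$. Part (ii) follows from (i), applied to a multiple of $\chi$, and Lemma 1. ∎

### 3.2 Noise below the threshold

We now show that (3) cannot be improved. The fast system below controls the slow chaos in the sense of Ott, Grebogi and Yorke [19], and compensates for its own delay with a predictor of the kind introduced by Smith [20]. What has to be established is that it can do so within the bounds (2).

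**Theorem 2.** *Let $p$ be a periodic point of $f$ with exponent $\lambda_p$. Suppose that $0\le\sigma\le\epsilon^a$, where*

$$a>\frac{\lambda_f+b\lambda_p}{\lambda_f-\lambda_p}.$$

*For every small $\epsilon$ there are a finite-dimensional admissible fast system and a nonempty open set of initial states for which $|x_n-f^np|\le C\epsilon$, for all $n$ and all realizations of the noise. On this set $\lambda_N(\delta)=\lambda_p+O(\tau+1/N)$.*

*Proof.* Fix $\lambda\in(\lambda_p,\lambda_f)$ with $a>(\lambda_f+b\lambda)/(\lambda_f-\lambda)$. Use coordinates centered at $p$, and a Euclidean norm $|\cdot|_p$ in which the stable and unstable spaces at $p$ are orthogonal. Extend the coordinate to a Lipschitz map $\iota:\mathbb T^d\to\mathbb R^d$.

Let $s$ be a large multiple of the period, and put $L=e^{s\lambda}$. The norm of $Df^s(p)$ is $e^{s\lambda_p}$, so $f^s$ is $L$-Lipschitz on a small closed ball around $p$. Let $F:\mathbb R^d\to\mathbb R^d$ be the nearest-point projection onto this ball followed by $f^s$. It is $L$-Lipschitz, and $F(0)=0$.

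*The fast system.* For an integer $T$ to be chosen, the fast state is a record $y=(x_{[j]},u_{[j]})_{1\le j\le(T+1)s}$ of the most recent slow positions and applied forces. Its metric is

$$\operatorname{dist}(y,y')=\max_je^{(j-1)\lambda_f}\max\big\{\eta|x_{[j]}-x'_{[j]}|,\ |u_{[j]}-u'_{[j]}|/\epsilon\big\}.$$

The map $H_n$ shifts the record by one place and inserts $(x,\epsilon g_n(y))$. It satisfies (2) as soon as $g_n$ is 1-Lipschitz. In rescaled coordinates it is a chain of amplifiers of gain $e^{\lambda_f}$.

A force is applied only at the steps $n=(i+1)s-1$, and we call it $U_i$. To compute it from the record, form the forecast

$$Z_0=\iota(x_{(i-T)s}),\qquad Z_{l+1}=F(Z_l)+U_{i-T+l}\quad(0\le l<T).$$

Then $U_i$ is the nearest-point projection of $-F(Z_T)$ onto the ball $|u|_p\le c_1\epsilon$. The constant $c_1$ is chosen so that $|g_n|\le1$.

*Admissibility.* The position $x_{(i-T)s}$ is stored at place $(T+1)s-1$, and affects $U_i$ with Lipschitz constant at most $C_2L^{T+1}$. The force $U_{i-l}$ is stored at place $ls$, and affects $U_i$ with Lipschitz constant at most $C_2L^l$. Here $C_2$ is independent of $s$ and $T$. With $\vartheta=e^{-s(\lambda_f-\lambda)}$, the Lipschitz constant of $g_n$ is thus at most

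$$C_2e^{2\lambda_f}\Big(\frac{\vartheta^{T+1}}{\epsilon\eta}+\frac{\vartheta}{1-\vartheta}\Big).$$

Fix $s$ so that the second term contributes at most $1/2$. Let $T$ be the least integer for which the first does too. The system is then admissible, and $L^T\le C(\epsilon\eta)^{-\lambda/(\lambda_f-\lambda)}$. By the choice of $\lambda$,

$$\sigma L^T/\epsilon\to0\quad\text{as }\epsilon\to0. \tag{9}$$

*Locking.* Let $z_i$ be the coordinate of $x_{is}$, and put $\zeta=c_1\epsilon/(L+1)$. Suppose that $x_{(i-T)s},\dots,x_{is}$ are within $\zeta$ of $p$, and that the record holds their true history. For $i-T\le j\le i$,

$$z_{j+1}=F(z_j)+U_j+O(\sigma).$$

Comparing with the forecast and using (9), we obtain, for small $\epsilon$,

$$|z_{i+1}-U_i-F(Z_T)|_p\le C\sigma L^T\le\zeta/2,\qquad |F(Z_T)|_p\le L\zeta+\zeta/2\le c_1\epsilon .$$

The second inequality shows that $U_i=-F(Z_T)$. The first then gives $|z_{i+1}|_p\le\zeta/2$. By induction the orbit stays locked forever.

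Start from $x_0=p$, with the record of the periodic orbit and zero forces. Then $|z_i|_p\le\zeta/2$ for all $i$. By continuity, uniformly in the noise, all nearby initial states have $|z_0|_p,\dots,|z_T|_p\le\zeta$. From then on the forecast uses only true history, so the induction applies to them as well.

At intermediate times $|x_n-f^np|\le C\epsilon$. The value of the FSLE follows from Lemma 1. ∎

If $\lambda_-<\lambda_+$ and $a>a_c$, we can choose $\lambda_p\ne\lambda_s$ close enough to $\lambda_-$ for Theorem 2 to apply. The conclusion of Theorem 1 then fails, so the threshold is sharp. For deterministic systems we obtain the exact range of the plateau.

**Corollary.** *Let $\sigma=0$, and let $N\to\infty$, $\epsilon\to0$, $\delta\to0$ in this order. The possible limits of $\lambda_N(\delta)$, over admissible fast systems and initial states, form exactly the interval $[\lambda_-,\lambda_+]$.*

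*Proof.* By Lemma 2(a), time averages of $\chi$ are within $C\epsilon^\alpha$ of averages along a true orbit of $f$. The limit points of the latter lie in $[\lambda_-,\lambda_+]$, and Lemma 1 transfers this to the FSLE. Conversely, Theorem 2 gives every periodic exponent. These are dense in the interval, and a diagonal choice gives the remaining values. ∎

### 3.3 A smooth example with one fast variable

The fast system of Theorem 2 depends on $\epsilon$. Without noise, the same effect occurs for a fixed, smooth, chaotic fast map. The construction produces a nilpotent periodic orbit, the mechanism identified in [21] for stable windows in systems with several positive exponents.

**Proposition.** *Let $f$ be an expanding circle map with $f(0)=0$ and $\Lambda=f'(0)>1$. Let $h$ be the Chebyshev map of $[-1,1]$ of degree $m\ge6$, with $m>\Lambda$; its Lyapunov exponent is $\ln m$. There are smooth functions $g,k$ and a sequence $(\epsilon,\eta)\to0$, with $\epsilon\asymp\eta$, along which*

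$$x_{n+1}=f(x_n)+\epsilon g(y_n),\qquad y_{n+1}=h(y_n)-\eta k(x_n,y_n)$$

*has a superstable periodic orbit with $x\equiv0$. In its basin the plateau is at $\ln\Lambda+O(\tau)$.*

*Proof.* In the coordinate $y=\cos2\pi v$, the map $h$ is $v\mapsto mv$ modulo 1. For $q\ge1$ let $P=\lceil3q\ln m/\ln(m/\Lambda)\rceil$. Let $v_1$ have the base-$m$ expansion $0.0\cdots0\,2\cdots2\,1$, with $q$ zeros and $P$ digits in all. Put $v_j=m^{j-1}v_1\bmod1$ and $y_j=\cos2\pi v_j$.

Then $v_P=1/m$ and $v_{P-1}=2/m+1/m^2$. All the earlier $v_j$ lie in

$$(0,\,3/m^2)\cup(2/m+2/m^2,\ 2/(m-1))\subset(0,1/2).$$

The points $y_c=y_P$ and $y_*=y_{P-1}$ thus do not depend on $q$, and have fixed disjoint neighborhoods containing no other $y_j$. Also $h(y_c)=1$ and $h'(y_c)=0$.

Take smooth cutoffs $\omega_c,\omega_*$ with values in $[0,1]$, supported in these neighborhoods and equal to one near $y_c,y_*$. Make the supports small, so that $|g|\le1$ and $[-1,1]$ stays invariant for small $\eta$, where

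$$g(y)=\omega_*(y)(y-y_*),\qquad k(x,y)=\omega_c(y)(2+\sin2\pi x).$$

For $\eta=\sin^2\pi v_1$, the point $(0,y_c)$ is mapped to $(0,y_1)$ and has period $P$.

The Jacobian of the $P$-th iterate at $(0,y_c)$ has zero second column, since $y_c$ is critical. Its upper left entry is $\Lambda^P-2\pi\epsilon\eta\Gamma$, where

$$\Gamma=(h^{P-2})'(y_1)=m^{P-2}\,\frac{\sin2\pi v_{P-1}}{\sin2\pi v_1}>0 .$$

The Jacobian is nilpotent for $\epsilon=\Lambda^P/(2\pi\eta\Gamma)$. Since $v_1\asymp m^{-q}$, we have $\eta\asymp m^{-2q}$ and $\Gamma\asymp m^{P+q}$. Hence $\epsilon\asymp(\Lambda/m)^Pm^q\asymp m^{-2q}$. Letting $q\to\infty$ gives the sequence, and Lemma 1 gives the plateau. ∎

For instance, let $f(x)=2x-(4\pi)^{-1}\sin2\pi x$. The slope $3/2$ at the origin is the strict minimum of $f'$, so the plateau $\ln(3/2)$ is below $\lambda_s$. This happens for arbitrarily weak coupling and arbitrarily large $m$.

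## 4. The slow exponent from a measured signal

Suppose now that only a scalar signal $h_n=h(x_n)+O(\epsilon)$ is recorded, where $h$ now denotes a smooth observable. The error term may contain both measurement noise and a dependence on the fast variables. The delay vectors satisfy

$$X_n=(h_n,\dots,h_{n+M-1})=\Phi(x_n)+O(\epsilon),\qquad \Phi=(h,h\circ f,\dots,h\circ f^{M-1}).$$

We assume that $\Phi$ is an embedding of $\mathbb T^d$. For diffeomorphisms this holds for generic $(f,h)$ with $M=2d+1$ [22]. For a circle map we take the angle itself as the signal, so that $M=1$ and $\Phi(x)=e^{2\pi ix}$. In both cases the condition involves only the uncoupled slow system.

We evaluate (4) on $2N$ delay vectors, with a replacement rule in the manner of Wolf et al. [23]. A pair $(X_n,X_m)$ is followed until its distance reaches $r\delta$. The index $m$ is then replaced by the index $m'<N$ for which $X_{m'}$ is closest to

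$$X_n+\delta\,\frac{X_m-X_n}{|X_m-X_n|}. \tag{10}$$

To start, fix a large integer $K_0$, depending only on $f$ and $\Phi$. Among the $m<N$ with $|X_m-X_0|\le\delta$, choose one that maximizes $|X_{m+K_0}-X_{K_0}|$, and apply (10) to this evolved pair. Call the resulting estimate $\hat\lambda_N(\delta)$.

There is an exponent $D$, depending only on $f$, such that every small ball of radius $\rho$ has $\mu$-measure at least $c\rho^D$. On the circle $D=1$. In the Anosov case the ball contains a two-sided dynamical ball of length $O(|\ln\rho|)$, and the bound follows from the Gibbs property of $\mu$ [13].

**Theorem 3.** *Let $1\le a<a_c$ and $\beta=\gamma/(2D+3)$. There is $\delta_0>0$ such that, if $t\ge1$ and*

$$\epsilon^\beta\le\delta\le\delta_0,\qquad N\ge t\,|\ln\epsilon|^2\,\delta^{-(4D+5)},$$

*then, for every admissible fast system and every initial state,*

$$|\hat\lambda_N(\delta)-\lambda_s|\le C\delta$$

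*with probability at least $1-4e^{-t}$.*

*Proof.* We first show that the data are dense. Choose a $\delta^2$-net of $O(\delta^{-2d})$ points $q_i$, and let $\varphi_i(x)=c\,(2\delta^2-|x-q_i|)_+$. These functions have $C^\alpha$ norm at most one, and $\mu(\varphi_i)\ge c\delta^{2D+2}$.

Apply Theorem 1(i) to each of them, with $t$ replaced by $t+\ln(C\delta^{-2d})$. With probability at least $1-2e^{-t}$, all their time averages are in error by at most $C\delta^{2D+5/2}|\ln\delta|^{1/2}$. For small $\delta_0$ these averages are positive, so $x_0,\dots,x_{N-1}$ is $3\delta^2$-dense.

Next we check the hypotheses of Lemma 1, noting that $\epsilon\le\delta^2$ and $\tau\le3\delta$. If $v=x_m-x_n=O(\delta)$, then

$$X_m-X_n=D\Phi(x_n)v+O(\delta^2).$$

Sizes are thus measured in the norm $|v|_x=|D\Phi(x)v|$, with the permitted error. The target (10) lies within $O(\delta^2)$ of $\Phi(x_n+\delta v/|X_m-X_n|)$. By density, so does $X_{m'}$. Since $\Phi$ is bi-Lipschitz,

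$$x_{m'}-x_n=\delta v/|X_m-X_n|+O(\delta^2),$$

which is a rescaling with the permitted error. Every segment of the record has errors at most $2\epsilon$.

It remains to check the initial alignment. By density, some candidate for the first neighbor lies within $O(\delta^2)$ of an unstable displacement of size $\delta/2$. After $K_0$ steps its separation is at least $ce^{\chi_0K_0}\delta$, if $\delta_0$ is small. The stable component of every candidate is then at most $C\delta$, with $c$ and $C$ independent of $K_0$. For large $K_0$ the maximizer therefore satisfies $\|v^s\|\le\|v^u\|/2$, and its replacement is aligned.

Lemma 1 now applies. The stages have bounded length, so $2N$ vectors suffice, and starting at time $K_0$ costs $O(1/N)$. One more application of Theorem 1(i), to a multiple of $\chi$, completes the proof. ∎

The required record length is thus polynomial in the accuracy, and depends on the coupling only through $|\ln\epsilon|^2$. The dimension of the fast system does not enter.

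## 5. Conclusions

For hyperbolic slow maps, we have turned the numerical findings of [1] on the slow plateau into theorems, and located the boundary of their validity. If the noise exceeds $\epsilon^{a_c}$ by a power of $\epsilon$, the plateau is at $\lambda_s$ for every admissible fast system and every parameterization of it. It can then be measured from a scalar signal without resolving any fast variable. If the noise is smaller by a power of $\epsilon$, weak coupling and separation of time scales no longer determine the plateau, unless $\lambda_-=\lambda_+$.

The two examples of [1] could not have revealed this obstruction. Their slow map has constant slope, so that $\lambda_-=\lambda_+$, and their Lorenz model has no feedback.

Our proofs require smooth, uniformly hyperbolic slow dynamics in discrete time. They do not cover discontinuous maps or the Lorenz flow, and they do not concern the fast plateau at $\delta\ll\epsilon$. The threshold is a worst-case statement over the class (2): a particular fast system may need less noise, and locking has been proved on an open set of initial states rather than on all of them. We have not optimized the exponents in the error bounds, and the borderline case $a=a_c$ remains open.
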